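\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eword}{\lambda}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lstar}{$\mathtt{L}^{\!\star}$}

\title{Learning Probabilistic Automata from Noisy Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Query algorithms for weighted automata need exact values, whereas a probabilistic system reveals one random outcome per run.
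We show that every probabilistic automaton can nevertheless be learned in polynomial time from runs and counterexamples, with no assumption on the conditioning or distinguishability of its states.
The hypothesis is the value of a zero-sum game played on the observation table.
On words of length up to $m$, the learner needs values of accuracy $1/m$, or alternatively $m^2$ runs, up to factors logarithmic in $m$ and polynomial in the other parameters.
Assuming pseudorandom functions in $\mathsf{NC}^1$, both exponents are optimal for every polynomial-time learner, although polylogarithmically many runs suffice with unlimited computation.
We also give a learner that outputs a weighted automaton and uses quasi-polynomially many runs.
\end{abstract}

\section{Introduction}
Active automata learning builds a model of a black-box system by running experiments on it, and it has become a standard tool for analyzing protocols and legacy software~\cite{vaandrager}.
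Angluin's \lstar{} algorithm~\cite{angluin} learns deterministic automata in polynomial time, and so does its adaptation to weighted automata over a field~\cite{bv,bbbkv}.
The framework CALF of van Heerdt, Sammartino, and Silva~\cite{calf} explains both as instances of one construction, in which the hypothesis is the image of an observation table.

Real systems lose messages and make random choices that the observer cannot see.
Their basic model is the probabilistic automaton~\cite{rabin}.
This is a weighted automaton, so the existing theory appears to cover it.
However, that theory asks for exact acceptance probabilities, and no black box provides those.
The probabilities can only be estimated, and the image of a linear map does not survive estimation.
The rank of a noisy table is meaningless, and a small error in a transition matrix may grow exponentially along a word.

This paper determines how much noise efficient learning can tolerate as a function of the length of the words.
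We give a polynomial-time learner for all probabilistic automata, and we show that its dependence on the length is optimal under a standard cryptographic assumption.
The next section fixes the model and summarizes the results.

\section{Overview}\label{sec:overview}

\paragraph{Notation.}
The alphabet is $A$, with $k=|A|$, and $\eword$ is the empty word.
A \emph{series} is a function $f\colon A^*\to[0,1]$.
Its \emph{rank} is the dimension of the space spanned by its \emph{residuals} $v\mapsto f(uv)$, for $u\in A^*$.
A \emph{weighted automaton} with $n$ states computes $a_1\cdots a_l\mapsto\alpha\T P_{a_1}\cdots P_{a_l}\beta$ for vectors $\alpha,\beta$ and $n\times n$ matrices $P_a$.
It is \emph{probabilistic} if $\alpha$ is a distribution, each $P_a$ is stochastic, and $\beta\in[0,1]^n$.
In that case it computes a series of rank at most $n$.
Logarithms are to base $2$, and $\|\cdot\|$ is the Euclidean norm on vectors and the spectral norm on matrices.

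\paragraph{Learning from Noisy Observations.}
The learner is given a bound $n$ on the rank of the target $f$, a length $m\ge2$, and a rational accuracy $\eps\le1/2$.
We consider three kinds of queries.
\begin{itemize}
\item A \textbf{run} on a word $w$ returns $1$ with probability $f(w)$ and $0$ otherwise, independently of the past. This is what a resettable black box offers.
\item An \textbf{$\eta$-query} on $w$ returns a rational number of $O(\log(1/\eta))$ bits within $\eta$ of $f(w)$. The error may be chosen by an adversary. We call $\eta$ the \emph{tolerance}.
\item An \textbf{equivalence query} submits a hypothesis $h$, given as a circuit computing a rational number from a word. The teacher returns a \emph{counterexample} $w\in A^{\le m}$ with $|h(w)-f(w)|>\eps$, or accepts $h$ if there is none.
\end{itemize}
The learner succeeds when a hypothesis is accepted.
By Hoeffding's inequality, $O(\eta^{-2}\log(1/\delta))$ runs simulate an $\eta$-query with failure probability $\delta$.

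\paragraph{Inverting the Table.}
For finite sets of words $S$ and $E$, let $T_w$ be the matrix with entries $f(swe)$, for $s\in S$ and $e\in E$.
The exact algorithm~\cite{bv,bbbkv} takes $T_aT_\eword^{-1}$ as the transition matrix for $a$.
Spectral methods~\cite{hkz,bm} do the same with estimated entries.
Their guarantees depend on the least nonzero singular value of $T_\eword$, which is not bounded below by any function of $n$.

\paragraph{Computing at Prediction Time.}
Liu and Moitra~\cite{lm} removed such conditions for a different problem, that of learning a hidden Markov model from conditional samples.
Their hypothesis solves convex programs as it reads a word, which keeps errors from compounding.
Golowich, Liu, and Shetty~\cite{gls} developed this approach for language models of approximately low logit rank.
We follow it too.
In those works the model generates the words and the guarantee is an average under its own distribution.
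Here the words are inputs, chosen by an adversary.

\paragraph{Results.}
We write $\tilde O$ to hide factors polylogarithmic in $k$, $n$, $m$, $1/\eps$, and the inverse failure probability.
\begin{enumerate}
\item Section~\ref{sec:correctness} learns every series of rank $n$ in polynomial time, with tolerance $\eps/(m\cdot\tilde O(n))$ or with $\tilde O(kn^4m^2/\eps^2)$ runs (Theorem~\ref{thm:main}).
The hypothesis, defined in Section~\ref{sec:tables}, is a game between a player who encodes prefixes by rows and a player who encodes suffixes by columns.
\item Section~\ref{sec:proper} gives a learner whose hypotheses are weighted automata of polynomial size, at the price of a quasi-polynomially small tolerance (Theorem~\ref{thm:proper}).
\item Section~\ref{sec:lower} shows that, for any $\gamma>0$, no polynomial-time learner works with tolerance $n^{\gamma}/(m\sqrt n)$ or with $m^2n^{1-\gamma}$ runs, assuming pseudorandom functions in $\mathsf{NC}^1$ (Theorem~\ref{thm:lower}).
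This holds for arbitrary circuits as hypotheses, and even when $m$ is an arbitrarily large polynomial in $n$.
\end{enumerate}
The threshold at $1/m$ is computational.
With unlimited computation, constant tolerance and $\poly(k,n,1/\eps,\log m)$ runs are each enough (Appendix~\ref{sec:unbounded}).

\section{Noisy Observation Tables}\label{sec:tables}
In this section we replace the two exact ingredients of weighted \lstar{}: linear dependence and the construction of the hypothesis.
We fix a series $f$ of rank at most $n$, a tolerance $\eta>0$, and a positive integer $\rho$, and we put $N=\rho^2$.

\subsection{Spanned Words}
A linear dependence is useful in the presence of noise only if its coefficients are small.

\begin{definition}[Spanned Word]
A word $u$ is \emph{spanned by the rows $S$} if there is $c\in\R^S$ with $\|c\|_1\le\rho$ such that
\[
\Bigl|f(uv)-\sum_{s\in S}c(s)f(sv)\Bigr|\le\eta\qquad\text{for all }v\in A^*.
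\]
Dually, $v$ is \emph{spanned by the columns $E$} if there is $d\in\R^E$ with $\|d\|_1\le\rho$ such that $|f(uv)-\sum_{e\in E}f(ue)d(e)|\le\eta$ for all $u\in A^*$.
\end{definition}

The learner cannot verify that a word is spanned, but it will be able to prove that one is not.
We show that this can happen only a few times.
The tools are a barycentric spanner~\cite{ak} and the elliptical potential argument~\cite{aps}.

\begin{lemma}\label{lem:coords}
There are vectors $x_u,y_v\in\R^n$ of norm at most $2\sqrt n$ with $f(uv)=\langle x_u,y_v\rangle$ for all $u,v\in A^*$.
\end{lemma}
\begin{proof}
Let $r\le n$ be the rank; the case $r=0$ is trivial.
Choose $v_1,\dots,v_r$ such that evaluation at these words is injective on the span of the residuals.
As a function of $u_1,\dots,u_r$, the quantity $|\det(f(u_iv_j))_{i,j}|$ is bounded and not identically zero.
Choose $u_1,\dots,u_r$ for which it is at least half its supremum.
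By Cramer's rule, the residual of any $u$ is a combination of the residuals of the $u_i$ with coefficients $x_u(i)\in[-2,2]$.
Put $y_v(i)=f(u_iv)$ and pad both vectors with zeros.
\end{proof}

We call the pair $(\rho,\eta)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
2^N\ge\bigl(1+16nN/\eta^2\bigr)^n .
\end{equation}

\begin{proposition}\label{prop:progress}
Let $(\rho,\eta)$ be admissible.
Start from $S=\{\eword\}$ and repeatedly add to $S$ a word that is not spanned by the rows $S$.
Then fewer than $N$ words are added.
The same holds for columns.
\end{proposition}
\begin{proof}
Suppose that $N$ words are added, and let $x_1,\dots,x_N$ be their vectors from Lemma~\ref{lem:coords}.
Put $\mu=\eta^2/(4n)$ and $\Sigma_j=\mu I+\sum_{i\le j}x_ix_i\T$.
For a given $j$, let $z=\Sigma_{j-1}^{-1}x_j$ and $c_i=\langle x_i,z\rangle$ for $i<j$.
Then
\[
x_j=\mu z+\sum_{i<j}c_ix_i
\qquad\text{and}\qquad
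x_j\T\Sigma_{j-1}^{-1}x_j=\mu\|z\|^2+\|c\|^2 .
\]
Suppose the last quantity is at most $1$.
Then $\|c\|_1\le\sqrt N=\rho$, and $|\langle\mu z,y_v\rangle|\le\sqrt\mu\cdot2\sqrt n=\eta$ for all $v$.
So the $j$-th word was spanned, contrary to assumption.
Therefore
\[
\det\Sigma_j=\bigl(1+x_j\T\Sigma_{j-1}^{-1}x_j\bigr)\det\Sigma_{j-1}>2\det\Sigma_{j-1}.
\]
By the inequality of arithmetic and geometric means,
\[
2^N\mu^n<\det\Sigma_N\le(\operatorname{tr}\Sigma_N/n)^n\le(\mu+4N)^n,
\]
which contradicts (\ref{eq:adm}).
For columns, exchange the roles of $x$ and $y$.
\end{proof}

\subsection{Hypotheses as Games}

\begin{definition}[Table]
A \emph{table} consists of sets $S,E\subseteq A^*$, each containing $\eword$ and of size at most $N$, together with matrices $H$ and $(H_a)_{a\in A}$ indexed by $S\times E$ such that
\[
|H(s,e)-f(se)|\le\eta
\qquad\text{and}\qquad
|H_a(s,e)-f(sae)|\le\eta .
\]
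\end{definition}

We impose no closedness or consistency condition, since the following definition makes sense for every table.

\begin{definition}[Hypothesis]\label{def:game}
Let $w=a_1\cdots a_l$ with $l\ge1$.
Let $c_0\in\R^S$ and $d_l\in\R^E$ be the unit vectors at $\eword$.
The \emph{row player} chooses $c_1,\dots,c_{l-1}\in\R^S$ and the \emph{column player} chooses $d_1,\dots,d_{l-1}\in\R^E$, all of $\ell_1$-norm at most $\rho$.
The payoff is
\[
F_w(c,d)=\sum_{t=1}^{l}c_{t-1}\T H_{a_t}d_t-\sum_{t=1}^{l-1}c_t\T Hd_t .
\]
The \emph{hypothesis} of the table is $h(w)=\min_c\max_dF_w(c,d)$, with $h(\eword)=H(\eword,\eword)$.
\end{definition}

\begin{example}
Suppose that the table is exact and that each $c_t$ expresses the residual of $a_1\cdots a_t$ exactly.
Then $c_{t-1}\T H_{a_t}=c_t\T H$ for $t<l$, so all terms but one cancel, and the payoff is $f(w)$ whatever $d$ is.
Likewise, a column player who can express all suffixes forces the payoff $f(w)$ whatever $c$ is.
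\end{example}

The payoff is affine in each player's choice, and the choices range over polytopes.
By the minimax theorem we may exchange the minimum and the maximum.
Put
\[
r_t=H_{a_{t+1}}d_{t+1}-Hd_t\qquad(1\le t<l).
\]
Then $F_w(c,d)=c_0\T H_{a_1}d_1+\sum_tc_t\T r_t$, and minimizing over $c$ gives
\begin{equation}\label{eq:lp}
h(w)=\max_d\Bigl(c_0\T H_{a_1}d_1-\rho\sum_{t=1}^{l-1}\|r_t\|_\infty\Bigr).
\end{equation}
This is a linear program, so $h(w)$ and an optimal $d$ can be computed in polynomial time.

\section{A General Correctness Theorem}\label{sec:correctness}
In CALF, a hypothesis is correct when the rows reach all states of the target and the columns separate them~\cite{calf}.
The next theorem is a quantitative counterpart, in which each of the two conditions bounds the error on one side.
Its algorithmic part adapts the binary search of Rivest and Schapire~\cite{rs}.

\begin{theorem}\label{thm:correct}
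Let $h$ be the hypothesis of a table, let $w\in A^{\le m}$, and suppose $\eps\ge10mN\eta$.
\begin{enumerate}
\item If $h(w)>f(w)+\eps$, then some prefix of $w$ is not spanned by the rows $S$.
\item If $h(w)<f(w)-\eps$, then some suffix of $w$ is not spanned by the columns $E$.
\end{enumerate}
In both cases such a word can be found in polynomial time with $O(N\log m)$ $\eta$-queries.
\end{theorem}
\begin{proof}
On words of length at most one, $h$ is a table entry.
So we may assume $w=a_1\cdots a_l$ with $l\ge2$.

For point 1, let $d$ be optimal in (\ref{eq:lp}).
For $1\le t\le l$, put $u_t=a_1\cdots a_t$ and
\[
\psi(t)=\sum_{e\in E}f(u_te)\,d_t(e),
\qquad
\Psi(t)=\psi(t)+\rho\sum_{1\le j<t}\|r_j\|_\infty .
\]
We have $\psi(l)=f(w)$ and $|\psi(1)-c_0\T H_{a_1}d_1|\le\rho\eta$.
By (\ref{eq:lp}),
\begin{equation}\label{eq:total}
\Psi(1)-\Psi(l)\ge h(w)-\rho\eta-f(w)>\eps-\rho\eta .
\end{equation}

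Now suppose that $t<l$ and that $u_t$ is spanned by $S$, with coefficients $c$.
Consider
\[
\psi(t+1)-\psi(t)=\sum_ef(u_ta_{t+1}e)\,d_{t+1}(e)-\sum_ef(u_te)\,d_t(e).
\]
Replacing each $f(u_tv)$ by $\sum_sc(s)f(sv)$ changes this expression by at most $2\rho\eta$.
Replacing the resulting values of $f$ by table entries changes it by at most $2\rho^2\eta$ more, and turns it into $c\T r_t$.
Since $c\T r_t\ge-\rho\|r_t\|_\infty$, we conclude that
\begin{equation}\label{eq:step}
\Psi(t)-\Psi(t+1)\le4N\eta\qquad\text{whenever $u_t$ is spanned.}
\end{equation}

It remains to find an index that violates this inequality.
With $|E|$ queries we obtain an estimate $\hat\Psi(t)$ within $\rho\eta$ of $\Psi(t)$.
Each estimate is computed at most once and then stored.
By (\ref{eq:total}), the average decrease of $\hat\Psi$ per step on the interval $[1,l]$ exceeds $(\eps-3\rho\eta)/m$.
When an interval is split at its midpoint, one of the two parts has at least the same average decrease.
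After $O(\log m)$ splits we reach an interval $[t,t+1]$ with
\[
\Psi(t)-\Psi(t+1)>\frac{\eps-3\rho\eta}{m}-2\rho\eta\ge5N\eta .
\]
By (\ref{eq:step}), $u_t$ is not spanned.

For point 2, let $\bar w$ denote the reversal of $w$, and consider the function $f'(w)=-f(\bar w)$.
It has a table whose rows are the reversals of $E$, whose columns are the reversals of $S$, and whose matrices are $-H\T$ and $-H_a\T$.
The game for $\bar w$ on this table is the game for $w$ with the players exchanged and the payoff negated.
By the minimax theorem its value is $-h(w)$, which exceeds $f'(\bar w)+\eps$.
The proof of point 1 did not use the range of $f$, so it applies to $f'$.
It yields a prefix of $\bar w$ whose reversal is a suffix of $w$ that is not spanned by $E$.
\end{proof}

\subsection{The Learning Algorithm}
Let $\rho$ be the least positive integer for which $\rho$ and $\eta=\eps/(10mN)$ are admissible.
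By (\ref{eq:adm}), $N=O(n\log(nm/\eps))$.
The learner starts with $S=E=\{\eword\}$ and repeats the following steps.
\begin{enumerate}
\item Fill the missing entries of the table by $\eta$-queries and submit its hypothesis $h$.
\item Given a counterexample $w$, find the sign of $h(w)-f(w)$ by one $\eta$-query.
\item If the sign is positive, add to $S$ the prefix given by Theorem~\ref{thm:correct}. Otherwise add to $E$ the suffix given by that theorem.
\end{enumerate}

\begin{theorem}\label{thm:main}
Every series of rank at most $n$, and in particular every probabilistic automaton with $n$ states, can be learned in deterministic time $\poly(k,n,m,\log(1/\eps))$ using fewer than $2N$ equivalence queries and $O(N^2(k+\log m))$ $\eta$-queries, where
\[
N=O\bigl(n\log(nm/\eps)\bigr)\qquad\text{and}\qquad\eta=\frac{\eps}{10mN}.
\]
With runs in place of $\eta$-queries, it can be learned with probability $1-\delta$ in time $\poly(k,n,m,1/\eps,\log(1/\delta))$ using $\tilde O(kn^4m^2/\eps^2)$ runs.
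\end{theorem}
\begin{proof}
Step 2 is correct because $\eta<\eps$.
By Theorem~\ref{thm:correct}, every counterexample adds an unspanned row or column.
By Proposition~\ref{prop:progress}, each of these happens fewer than $N$ times.
Hence $|S|,|E|\le N$ throughout, and one of the first $2N-1$ hypotheses is accepted.

The table has at most $(k+1)N^2$ entries, and each counterexample costs $O(N\log m)$ further queries.
All queried words have length at most $2m+1$.
For the last claim, simulate each of the $q$ queries by $O(\eta^{-2}\log(q/\delta))$ runs and take a union bound.
\end{proof}

The parameters $n$ and $m$ need not be known.
The hypothesis is defined for words of every length, so the learner can restart with $m$ doubled as often as needed when it receives a longer counterexample.
It can restart with $n$ doubled when $S$ or $E$ outgrows $N$.

\subsection{Applications to Other Systems}
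Only the rank and the boundedness of $f$ were used.
Theorem~\ref{thm:main} therefore covers quantum automata on a $D$-dimensional space, with arbitrary channels as transitions, since their series have rank at most $D^2$.
Because the errors of $\eta$-queries may be adversarial, it also covers any system whose behavior is uniformly within $\eta/2$ of a series of rank $n$.
In that case one queries the system with tolerance $\eta/2$ and asks the teacher for errors larger than $\eps+\eta$.

The experiments may also react to outputs.
Consider a resettable stochastic Mealy machine with $n$ hidden states, inputs $I$, and outputs $O$; this is a partially observable Markov decision process.
A \emph{step} with $M$ memory states assigns an input to each memory state.
To each pair of a memory state and an output it assigns either a next memory state or the instruction to abort.
A \emph{controller} is a sequence of steps.
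Its \emph{value} is the probability that, started in memory state $1$, it ends in memory state $1$ without aborting.

\begin{corollary}
The function that maps each controller with $M$ memory states and at most $m$ steps to its value can be learned from runs and equivalence queries in time polynomial in $n$, $M$, $|I|$, $|O|$, $m$, and $1/\eps$.
\end{corollary}
\begin{proof}
Take the steps as letters.
Each step acts by a substochastic matrix on pairs of a memory state and a hidden state, so the value is a series $f$ of rank at most $Mn$.
The alphabet is exponentially large, but its size matters only for filling the matrices $H_a$.

Call a step \emph{elementary} if it aborts on all pairs of a memory state and an output except one.
Elementary steps have at most $M^2|I||O|$ distinct matrices, and the matrix of any step $a$ is a sum of at most $M|O|$ of them.
Hence $f(sae)$ is the corresponding sum of values $f(sa'e)$.
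We store $H_{a'}$ only for elementary steps $a'$, with tolerance $\eta/(M|O|)$, and form $H_a$ by summation when it is needed.
\end{proof}

\section{Weighted Automata as Hypotheses}\label{sec:proper}
The hypothesis of Definition~\ref{def:game} is not an automaton.
We now show how to obtain one, still without any conditioning assumption.
The idea is to regularize the inverse of the table by different amounts at different positions, following a balanced binary tree over the word.
Errors are then amplified once per level of the tree instead of once per letter.

Put $J=\lceil\log m\rceil$, and let $\rho$ be least such that $\rho$ and $\eta=\eps/(14N^2)^{J+1}$ are admissible.
By (\ref{eq:adm}), $N=O(n\log^2(nm/\eps))$.
Given a table, define for $0\le j\le J$
\[
\delta_j=5\rho N\eta\,(14N^2)^j
\qquad\text{and}\qquad
G_j=H\T\bigl(HH\T+\delta_j^2I\bigr)^{-1}.
\]
Note that $\delta_J\le\eps$.
The singular value decomposition of $H$ shows that
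\begin{equation}\label{eq:ridge}
\|G_j\|\le\frac1{2\delta_j},\qquad
\|HG_j\|\le1,\qquad
\|G_jH\|\le1,\qquad
\|H-HG_jH\|\le\frac{\delta_j}2 .
\end{equation}

Let $\nu(t)$ be the exponent of $2$ in $t$.
For $w=a_1\cdots a_l$ with $1\le l\le m$, put
\[
K_w=H_{a_1}G_{\nu(1)}H_{a_2}G_{\nu(2)}\cdots G_{\nu(l-1)}H_{a_l}.
\]
The new hypothesis is $h(w)=K_w(\eword,\eword)$, with $h(\eword)=H(\eword,\eword)$.
It is computed by a weighted automaton with an initial state and states $(t,e)$ for $1\le t\le m$ and $e\in E$.
The initial state moves on $a$ to $(1,e)$ with weight $H_a(\eword,e)$.
The state $(t,e)$ moves on $a$ to $(t+1,e')$ with weight $(G_{\nu(t)}H_a)(e,e')$.
The output is $H(\eword,\eword)$ at the initial state, $1$ at the states $(t,\eword)$, and $0$ elsewhere.

If $2^j<|w|\le2^{j+1}$, the \emph{split} of $w$ is $w=uv$ with $|u|=2^j$.
It satisfies $K_w=K_uG_jK_v$.
The \emph{splits below $w$} are this split together with those below $u$ and below $v$.

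\begin{definition}[Checking a Split]
Write $\hat f$ for the answers to $\eta$-queries.
The split $(u,v)$ \emph{passes} if both of the following hold.
\begin{enumerate}
\item For each $s\in S$ there is $c\in\R^S$ with $\|c\|_1\le\rho$ and $|\hat f(suz)-\sum_{s'}c(s')\hat f(s'z)|\le3\rho\eta$ for all $z\in E\cup vE$.
\item For each $e\in E$ there is $d\in\R^E$ with $\|d\|_1\le\rho$ and $|\hat f(sve)-\sum_{e'}\hat f(se')d(e')|\le3\rho\eta$ for all $s\in S$.
\end{enumerate}
\end{definition}
These conditions are linear programs.
If $su$ is spanned by $S$, its coefficients satisfy the first condition for $s$, with error at most $\eta+\eta+\rho\eta$.
The same holds for $ve$ and the second condition.
So a split that does not pass exhibits an unspanned row or column.

\begin{lemma}\label{lem:tree}
Let $1\le|w|\le2^j$ with $j\le J$ and $|w|\le m$.
If all splits below $w$ pass, then $\|K_w-T_w\|\le\delta_j$, where $T_w=(f(swe))_{s\in S,e\in E}$.
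\end{lemma}
\begin{proof}
A matrix with at most $N$ rows and columns and entries bounded by $5\rho\eta$ has norm at most $\delta_0$.
This settles the case of a single letter, and it gives $\|H-T_\eword\|\le\delta_0$.

Since $\delta_j$ increases with $j$, it suffices to treat a word $w=uv$ with $|u|=2^j$ and $1\le|v|\le2^j$, and to prove the bound $\delta_{j+1}$.
Collect the vectors $c$ from the check as the rows of a matrix $C$, and the vectors $d$ as the columns of a matrix $D$.
Their Frobenius norms are at most $\sqrt N\rho=N$, so $\|C\|,\|D\|\le N$.
Replacing $\hat f$ by $f$ in the check increases each error to at most $5\rho\eta$.
Hence
\[
\|T_u-CT_\eword\|\le\delta_0,\qquad
\|T_{uv}-CT_v\|\le\delta_0,\qquad
\|T_v-T_\eword D\|\le\delta_0 .
\]
By induction we can write $K_u=CH+X$ and $K_v=HD+Y$, where
\[
\|X\|,\|Y\|\le\delta_j+\delta_0+N\delta_0\le3N\delta_j .
\]
Expanding $K_uG_jK_v$ and using (\ref{eq:ridge}) gives
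\begin{align*}
\|K_w-CHD\|&\le\|C(HG_jH-H)D\|+\|CHG_jY\|+\|XG_jHD\|+\|XG_jY\|\\
&\le\bigl(\tfrac12+3+3+\tfrac92\bigr)N^2\delta_j=11N^2\delta_j .
\end{align*}
Finally,
\[
\|CHD-T_w\|\le\|C(H-T_\eword)D\|+\|C(T_\eword D-T_v)\|+\|CT_v-T_{uv}\|\le3N^2\delta_0 .
\]
The two bounds add up to at most $14N^2\delta_j=\delta_{j+1}$.
\end{proof}

\begin{theorem}\label{thm:proper}
Every series of rank at most $n$ can be learned in deterministic polynomial time from $\eta$-queries and equivalence queries whose hypotheses are weighted automata with at most $mN+1$ states, where $N=O(n\log^2(nm/\eps))$ and $\eta=\eps\cdot N^{-O(\log m)}$.
With runs in place of $\eta$-queries, the time and the number of runs are quasi-polynomial.
\end{theorem}
\begin{proof}
Start with $S=E=\{\eword\}$ and submit the automaton above.
A counterexample $w$ is nonempty and satisfies $\|K_w-T_w\|>\eps\ge\delta_J$.
By Lemma~\ref{lem:tree}, one of the $|w|-1$ splits below $w$ does not pass.
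Add the unspanned row or column that it exhibits, and repeat.

By Proposition~\ref{prop:progress}, there are fewer than $2N$ rounds.
Rows and columns grow in length by at most $m$ per addition.
All numbers have polynomially many bits.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
Theorem~\ref{thm:main} spends an error of about $\eps/m$ on each letter.
One might hope to do better, since the automaton has the same number of parameters however long the words are.
We show that no efficient learner can.

\begin{assumption}\label{ass:prf}
There is a family of functions $g\colon\{0,1\}^\kappa\to\{0,1\}$, indexed by a random key, with the following properties.
Each $g$ has a branching program with at most $s=\poly(\kappa)$ nodes.
No probabilistic polynomial-time algorithm with oracle access distinguishes $g$ from a uniformly random function with non-negligible advantage.
\end{assumption}
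Any pseudorandom function in $\mathsf{NC}^1$ qualifies~\cite{barrington}.
Such functions exist under the decisional Diffie--Hellman assumption, and also if factoring Blum integers is hard~\cite{nr}.

\begin{theorem}\label{thm:lower}
Suppose Assumption~\ref{ass:prf} holds.
Fix $\gamma\in(0,1]$ and an integer $C\ge1$, and let $A=\{0,1\}$ and $\eps=1/8$.
No randomized learner running in time $\poly(n,m)$ learns all probabilistic automata with $n$ states with probability $2/3$, even for $m\ge n^C$ only, if besides equivalence queries it uses
\begin{enumerate}
\item only $\eta$-queries with $\eta=n^\gamma/(m\sqrt n)$; or
\item only runs, and at most $m^2n^{1-\gamma}$ of them.
\end{enumerate}
\end{theorem}

\subsection{A Hard Automaton}
An automaton can evaluate a branching program if its input is repeated often enough~\cite{pw,kv}.
Membership queries defeat this construction, because the learner can make the copies disagree.
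Our automaton compares the copies by a random fingerprint~\cite{freivalds,ablayev}, and it draws its answer from a random one of many blocks.
A learner who tampers with few blocks then has little influence on the answer, and one who tampers with many is caught.

Assume $s\ge2$ and put $\ell=s\kappa$.
A \emph{block} is a word $y\in\{0,1\}^\ell$, viewed as $s$ segments of length $\kappa$.
It is \emph{honest} if $y=x^s$ for some $x\in\{0,1\}^\kappa$.
Let $b(y)$ be the result of running the branching program of $g$ with its $i$-th step reading from the $i$-th segment.
Then $b(x^s)=g(x)$.

Let $p$ be the least prime with $p\ge2\ell^{\lceil5/\gamma\rceil}$, and define over $\F_p$
\[
P_y(z)=\sum_{j=1}^{\ell-\kappa}(y_{j+\kappa}-y_j)\,z^j .
\]
Let $\pi(y)$ be the fraction of $z\in\F_p$ with $P_y(z)=0$.
If $y$ is honest, then $\pi(y)=1$.
Otherwise $P_y$ is a nonzero polynomial, so $\pi(y)\le\ell/p\le1/2$.

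The automaton keeps a register $\sigma\in\{-1,0,1\}$, initially $0$.
For each block $y$ it draws $z\in\F_p$ uniformly and computes $P_y(z)$ and $b(y)$ as it reads $y$.
At the end of the block it enters a sink if $P_y(z)\ne0$.
Otherwise it sets $\sigma$ to $(-1)^{b(y)}$ with probability $1/R$, where $R$ is fixed below.
The output is $1/2+\sigma/4$, and $1/2$ in the sink.

A state other than the sink stores:
\begin{itemize}
\item the position in the block;
\item a node of the program, and a flag recording whether it has moved in the current segment;
\item the point $z$ and a partial sum in $\F_p$, which suffice because $P_y(z)$ is linear in the bits of $y$;
\item the register $\sigma$.
\end{itemize}
So there are $n=6s\ell p^2+1$ states.
We put $R=n^C$ and $m=\ell R$.
Both $n$ and $m$ are polynomial in $\kappa$.

Suppose that $w$ consists of blocks $y^{(1)},\dots,y^{(q)}$ followed by fewer than $\ell$ letters.
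The automaton computes
\begin{equation}\label{eq:hard}
f(w)=\frac12+\frac14\prod_{i=1}^q\pi(y^{(i)})\cdot\sum_{i=1}^q\frac1R\Bigl(1-\frac1R\Bigr)^{q-i}(-1)^{b(y^{(i)})}.
\end{equation}
Define $\tilde f(w)$ by the same formula, with the sum restricted to the honest blocks.
Both functions take values in $[1/4,3/4]$.
The function $\tilde f$ depends on $g$ only through its values, and it can be computed in polynomial time with an oracle for $g$.

\begin{lemma}\label{lem:sim}
For all $w\in A^*$ we have $|f(w)-\tilde f(w)|\le n^{\gamma/3}/(m\sqrt n)$.
\end{lemma}
\begin{proof}
If all blocks are honest, the difference is zero.
If $i\ge1$ blocks are not honest, then since $\ell/p\le1/2$ the difference is at most
\[
\frac14\cdot\frac iR\Bigl(\frac\ell p\Bigr)^i\le\frac{\ell}{4pR}=\frac{\ell^2}{4pm}.
\]
We have $\sqrt n\le3\ell p$, so this is at most $\ell^3/(m\sqrt n)$.
Finally, $n\ge p^2\ge\ell^{10/\gamma}$ gives $\ell^3\le n^{\gamma/3}$.
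\end{proof}

\subsection{The Reduction}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $x\in\{0,1\}^\kappa$, let $w_x$ consist of $R$ copies of the block $x^s$.
This word has length $m$, and by (\ref{eq:hard}),
\[
f(w_x)=\tilde f(w_x)=\tfrac12+(-1)^{g(x)}\theta,
\qquad\text{where }\theta=\tfrac14\bigl(1-(1-1/R)^R\bigr)>\tfrac18 .
\]

Given a learner, we build a distinguisher with oracle $g$ that simulates it with parameters $n$ and $m$.
An $\eta$-query on $w$ is answered by $\tilde f(w)$, rounded to within $\eta/2$.
A run on $w$ is answered by a random bit of mean $\tilde f(w)$, which can be sampled with negligible error.
On an equivalence query with hypothesis $h$, the distinguisher draws $\kappa$ uniform points $x$.
If one of them satisfies $|h(w_x)-\tilde f(w_x)|>1/8$, it returns $w_x$.
Otherwise it stops and outputs ``pseudorandom''.
If the learner halts or exceeds its bounds first, the distinguisher outputs ``random''.

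Suppose that $g$ belongs to the pseudorandom family.
All returned words are then valid counterexamples for $f$.
In case 1, Lemma~\ref{lem:sim} shows that for large $\kappa$ all answers to $\eta$-queries are valid for $f$ as well.
Thus, until the distinguisher stops, the learner interacts with a valid teacher.
With probability at least $2/3$ it would submit a hypothesis that has no counterexample.
The distinguisher stops at that query or earlier, and outputs ``pseudorandom''.

In case 2, we compare the simulation with one in which runs have mean $f(w)$.
The Kullback--Leibler divergence between two bits with means $a,a'\in[1/4,3/4]$ is at most $\frac{16}3(a-a')^2$.
By Lemma~\ref{lem:sim} and the chain rule, the divergence between the two interactions is at most
\[
m^2n^{1-\gamma}\cdot\frac{16}3\cdot\frac{n^{2\gamma/3}}{m^2n}=\frac{16}3\,n^{-\gamma/3}.
\]
By Pinsker's inequality their statistical distance tends to zero.
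So the output is ``pseudorandom'' with probability at least $2/3-o(1)$.

Now suppose that $g$ is uniformly random.
The oracle is evaluated at only polynomially many points.
Except with negligible probability, the points drawn for an equivalence query are therefore distinct and new.
Their values under $g$ are then independent fair bits, independent of $h$.
The two possible values of $\tilde f(w_x)$ are more than $1/4$ apart, so each point yields a counterexample with probability at least $1/2$.
Hence the output is ``pseudorandom'' with negligible probability.
This contradicts Assumption~\ref{ass:prf}.
\end{proof}

Since $C$ is arbitrary, no polynomial in $n$ can compensate for a better exponent of $m$.

\begin{corollary}
Under Assumption~\ref{ass:prf}, and for all constants $\gamma,c>0$, no polynomial-time learner for probabilistic automata works with tolerance $1/(m^{1-\gamma}n^c)$ or with $m^{2-\gamma}n^c$ runs.
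The exponents of $m$ in Theorem~\ref{thm:main} are therefore optimal.
\end{corollary}

The construction also shows that it is a mistake to remove the noise by majority voting.
Doing so yields Boolean membership queries for the language of the automaton, and these discard information that the learner needs.

\begin{proposition}
Suppose Assumption~\ref{ass:prf} holds, and fix $\gamma\in(0,1/2)$.
Consider the languages for which some probabilistic automaton with $n$ states accepts every member with probability $1$ and every other word with probability at most $n^{\gamma-1/2}$.
They cannot be learned in polynomial time from Boolean membership and equivalence queries.
\end{proposition}
\begin{proof}
Let the automaton accept when its input is a single block $y$ with $P_y(z)=0$ and $b(y)=1$.
It has at most $n=6s\ell p^2+1$ states.
It accepts the words of $L=\{x^s\mid g(x)=1\}$ with probability $1$.
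It accepts all other words with probability at most $\ell/p\le3\ell^2/\sqrt n\le n^{\gamma-1/2}$.
Membership in $L$ can be decided with one call to $g$.
The distinguisher above therefore applies, with the words $x^s$ in place of $w_x$.
\end{proof}

\section{Conclusion}
We have shown that probabilistic automata can be learned in polynomial time from runs and counterexamples, with no restriction on the target.
The duality between rows and columns that underlies \lstar{} survives in the presence of noise as the duality between two players.
Under a standard assumption, the noise that an efficient learner can tolerate is inversely proportional to the length of the words, and the number of runs it needs is quadratic in that length.

\paragraph{Related Work.}
Tzeng~\cite{tzeng} learned probabilistic automata from a teacher who reveals exact state distributions, and the algorithms for weighted automata~\cite{bv,bbbkv} need exact values.
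Sampling-based algorithms are known when the observations determine the state~\cite{tappler} or when states are distinguishable~\cite{ct}.
For hidden states, the guarantees of~\cite{hkz,bm,mkkz} involve a conditioning parameter.
Learning hidden Markov models from samples alone is as hard as learning noisy parities~\cite{mr}.

The closest work is that of Liu and Moitra~\cite{lm} and of Golowich, Liu, and Shetty~\cite{gls}.
Theorem~\ref{thm:main} owes its strategy to these papers: represent prefixes by bounded combinations of stored rows, and solve a convex program to make a prediction.
Their theorems concern distributions over sequences, with conditional or logit queries, and their hypotheses are not automata.
To the best of our knowledge, the worst-case guarantee for automata with inputs, the optimal dependence on the length, the lower bounds, and the automaton hypotheses of Theorem~\ref{thm:proper} are new.
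The payoff in Definition~\ref{def:game} is analogous to the Lagrangians used in off-policy evaluation, where Jiang and Huang~\cite{jh} observed that each player's ability to represent the truth gives a one-sided bound.

The idea of making queries useless by cryptographic means goes back to Angluin and Kharitonov~\cite{akh}, who applied it to nondeterministic automata.
It cannot work against exact queries here, because those make the class learnable.
Theorem~\ref{thm:lower} instead pushes the useful information below the noise.

\paragraph{Future Work.}
Our results leave two gaps.
First, the polynomial-time learner from runs does not output an automaton, and the learner that does needs quasi-polynomially many runs.
We do not know whether both properties can be achieved together.
Second, the dependence on the number of states is not tight.
Up to lower-order factors, the best tolerance lies between $1/(mn)$ and $1/(m\sqrt n)$.
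It would also be interesting to formulate Theorem~\ref{thm:correct} in a version of CALF over normed spaces, and to find out whether it extends to tree automata with only a polynomial loss.

\appendix
\section{Learning with Unlimited Computation}\label{sec:unbounded}
The following version of the halving algorithm~\cite{littlestone} shows that Theorem~\ref{thm:lower} is not caused by a lack of information.

\begin{proposition}
If time and the size of hypotheses are unrestricted, then probabilistic automata with $n$ states can be learned with $O(kn^2\log(nm/\eps))$ equivalence queries and equally many queries of tolerance $\eps/2$.
Hence $\poly(k,n,1/\eps,\log m)$ runs suffice.
\end{proposition}
\begin{proof}
Suppose that we change $\alpha$ and each row of each $P_a$ by at most $\eps/(m+2)$ in $\ell_1$-norm, keeping them distributions, and change each entry of $\beta$ by at most the same amount, keeping it in $[0,1]$.
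Then the value of each word in $A^{\le m}$ changes by at most $\eps$.
Rounding to a grid therefore gives a set of $2^{O(kn^2\log(nm/\eps))}$ candidate automata, one of which is within $\eps$ of the target on $A^{\le m}$.

Submit a pointwise median $h$ of the remaining candidates.
Given a counterexample $w$, one query determines the sign of $h(w)-f(w)$.
If it is positive, discard all candidates whose value on $w$ is at least $h(w)$.
Otherwise discard those whose value is at most $h(w)$.
This removes at least half of the candidates and never removes the accurate one.
\end{proof}

\end{document}
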